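\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\M}{\mathcal M}
\renewcommand{\S}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\PP}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\RCD}{\mathrm{RCD}}

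\begin{document}
\title{Uniform regularity and convergence of $p$-harmonious functions in metric measure spaces with Ricci curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(\X,d,\mu)$ be a non-collapsed $\RCD(K,N)$ space without boundary, let $2<p<\infty$ and put $\alpha=\frac{p-2}{p+N}$. We study the equation
$$
u(x)=\frac\alpha2\Big(\sup_{B_\e(x)}u+\inf_{B_\e(x)}u\Big)+(1-\alpha)\fint_{B_\e(x)}u\,d\mu .
$$
Its solutions satisfy Harnack's inequality and, above the scale $\e$, H\"older estimates of every exponent less than one, with constants independent of $\e$. As $\e\to0$, the solutions of the Dirichlet problem converge uniformly to the $p$-harmonic function with the same boundary values. No assumption is made on the singular set of $\X$, which may be dense.
\end{abstract}

\section{Introduction}

The purpose of this paper is to show that a nonlinear mean value property, written only in terms of a distance and a measure, recovers the $p$-laplacian in a large class of singular spaces. We begin with the euclidean picture.

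Harmonic functions in $\R^N$ are those which equal their averages over balls. For $2<p<\infty$, the corresponding operator for $\Delta_pu=\diver(|\nabla u|^{p-2}\nabla u)$ is
\begin{equation}\label{T}
\T_\e=\alpha\,\S_\e+(1-\alpha)\M_\e,\qquad \alpha=\frac{p-2}{p+N},
\end{equation}
where
$$
\S_\e u(x)=\frac12\Big(\sup_{B_\e(x)}u+\inf_{B_\e(x)}u\Big),\qquad \M_\e u(x)=\fint_{B_\e(x)}u\,d\mu .
$$
The fixed points of $\T_\e$ are called \emph{$p$-harmonious}. They are the values of a tug-of-war game with noise, of the kind introduced by Peres and Sheffield \cite{PS}. Manfredi, Parviainen and Rossi \cite{MPR} proved that they converge to $p$-harmonic functions as $\e\to0$. Luiro, Parviainen and Saksman \cite{LPS} obtained Harnack and Lipschitz estimates which are uniform in $\e$. Convergence is also known for variable radii \cite{AL2}, and for related games in the Heisenberg group \cite{LMR}.

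The operator \eqref{T} makes sense in any metric measure space. Arroyo and Llorente \cite{AL} proved H\"older and Lipschitz estimates for its continuous fixed points, with a variable radius, in geodesic spaces with an annular decay property. Their constants blow up as the radii shrink, and they point out that no relation between $\alpha$ and $p$ is available in that generality. This leaves two questions: are there estimates which survive the limit, and is the limit $p$-harmonic?

In spaces with a synthetic lower Ricci bound, the closest earlier results concern $p=2$. Adamowicz, Kijowski and Soultanis \cite{AKS} showed that harmonic functions in non-collapsed $\RCD$ spaces satisfy a weak asymptotic mean value property, provided that the metric measure boundary of \cite{KLP} vanishes. Bru\`e, Mondino and Semola \cite{BMS} proved that it does vanish in spaces without boundary.

We answer both questions in this class of spaces, for every $2<p<\infty$ (Theorems \ref{A} and \ref{B}). The usual tools are missing here. There is no Taylor expansion, and the discrete equation does not come from an energy. Moreover, near a singular point $\M_\e$ has a drift of order $\e$, whereas the equation is read at order $\e^2$.

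Our starting point is that the infimal convolution
$$
U(y,r)=\inf_x\Big\{u(x)+\frac{(d(x,y)+r)^2}{2t}\Big\}
$$
turns the nonlinear inequality $\T_\e u\le u$ into a discrete version of the \emph{linear} inequality $\Delta U+(p-2)U_{rr}\le0$. The extra variable is akin to the height of the cylinder walk in \cite{LPS}, and to the radius in the argument of Armstrong and Smart \cite{AS} for $p=\infty$. The propagation of Laplacian bounds by infimal convolution in $\RCD$ spaces is due to Mondino and Semola \cite{MS}. In almost euclidean balls we take $t$ slightly smaller than $\sqrt\e$, and show that the geometric error and the discretization error are then both small in an integral sense. The remaining points are reached by induction on the volume density.

\section{Preliminary definitions and main results}

\subsection{Non-collapsed spaces}

Fix an integer $N\ge2$ and $2<p<\infty$, and write $k=p-2$. Balls are open, and $d_x=d(x,\cdot)$.

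Let $\mathfrak X$ be the class of $\RCD(-(N-1)\lambda^2,N)$ spaces $(\X,d,\mu)$, with $0\le\lambda\le1$, such that $\mu=\mathcal H^N$ and no tangent cone is a half-space. The last condition is the meaning of \emph{without boundary}. Other lower curvature bounds reduce to these by scaling. The class contains complete manifolds with $\mathrm{Ric}\ge-(N-1)$, their non-collapsed limits, and $N$-dimensional Alexandrov spaces of curvature at least $-1$ without boundary.

Let $\vol_\lambda(r)$ be the volume of a ball of radius $r$ in the model space of curvature $-\lambda^2$, and set
$$
\eta(x,r)=1-\frac{\mu(B_r(x))}{\vol_\lambda(r)}+\lambda^2r^2,\qquad
\vartheta(x)=\lim_{r\to0}\frac{\mu(B_r(x))}{\vol_\lambda(r)} .
$$
The quantity $\eta$ is non-negative, non-decreasing in $r$ and invariant under scaling. The density $\vartheta$ is lower semicontinuous and takes values in $(0,1]$.

\begin{defn}
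A pair $(x,r)$ is \emph{$\delta$-flat} if $\eta(y,s)\le\delta$ whenever $d(x,y)+s\le20r$.
\end{defn}

We use the following known facts.
\begin{itemize}
\item[(R1)] The spaces are proper, geodesic and locally doubling, and support a local $(1,1)$-Poincar\'e inequality. The Bishop--Gromov, measure contraction and Laplacian comparison inequalities hold, and so does the splitting theorem. Volume cones are metric cones. Almost every point has $\R^N$ as its only tangent cone. For Lipschitz $f$, $|\nabla f|$ equals the slope of $f$ almost everywhere. See \cite{Ch,DG1,DG2,G1,G2,R}.

\item[(R2)] A pointed sequence in $\mathfrak X$ with $\mu(B_1(x_j))\ge v_0>0$ subconverges to a space in $\mathfrak X$ in the measured Gromov--Hausdorff sense. If $(x_j,1)$ is $\delta_j$-flat and $\delta_j\to0$, the limit of $B_{10}(x_j)$ is a euclidean ball. See \cite{DG2,BNS}.

\item[(R3)] The heat kernel, its gradient and its Laplacian satisfy Gaussian upper bounds. The heat semigroup satisfies $|\nabla P_sf|\le e^{(N-1)s}P_s|\nabla f|$ and the evolution variational inequality for the entropy. The measures $P_s\delta_x$ and $P_s\delta_y$ can be coupled at distance at most $e^{(N-1)s}d(x,y)$. There are cutoff functions with bounded gradient and Laplacian. See \cite{AGMR,JLZ,MN,S}.

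\item[(R4)] Bounded harmonic functions $h$ have interior bounds for $|\nabla h|$ in $L^\infty$ and for $|\nabla h|^2$ in $W^{1,2}$. Along converging spaces they subconverge, locally uniformly and in $W^{1,2}$, to harmonic functions. Every harmonic function in the limit is obtained in this way on smaller balls. See \cite{AH2,S}.

\item[(R5)] The energy $\int|\nabla f|^p$ is lower semicontinuous along converging spaces. A compactly supported Lipschitz function on the limit is a uniform limit of uniformly Lipschitz functions whose energies converge to its energy. See \cite{AH1}; the approximations are given by the heat flow.

\item[(R6)] For $\delta>0$, the $\rho$-neighbourhood of $\{\vartheta\le1-\delta\}$ has locally measure $O(\rho^{3/2})$. Indeed, by (R2) a small ball close to a cone splitting off $\R^{N-1}$ is close to a euclidean ball. So this set lies locally in a quantitative stratum of dimension $N-2$, and \cite{ABS} gives the bound with any exponent less than $2$.
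\end{itemize}

A function is \emph{$p$-harmonic} if it is a continuous local minimizer of $\int|\nabla u|^p\,d\mu$. We use the basic theory of \cite{BB}: the comparison principle, the weak Harnack inequality, and the stability of $p$-superharmonic functions under bounded increasing limits. A bounded lower semicontinuous function is $p$-superharmonic, in the sense of comparison with $p$-harmonic functions, if and only if it is the lower regularization of a weak supersolution. In particular this property is local.

\subsection{The discrete equation}

A bounded Borel function $u$ on $\X$ is a \emph{supersolution} in $\Omega$ if $\T_\e u\le u$ there, that is,
\begin{equation}\label{super}
2(N+2)(\M_\e u-u)+2k(\S_\e u-u)\le0 .
\end{equation}
Subsolutions are defined in the same way, and solutions are the $p$-harmonious functions. From now on, these three words without the adjective ``weak'' refer to the discrete equation.

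Let $\Omega$ be a bounded open set whose complement contains a ball. Given a bounded Borel function $f$, there is a solution in $\Omega$ which equals $f$ outside $\Omega$. To see this, start with $u_0=\inf f$ in $\Omega$, and let $u_{n+1}$ solve $u_{n+1}=\alpha\S_\e u_{n+1}+(1-\alpha)\M_\e u_n$ by the contraction principle, always with exterior values $f$. The sequence is increasing and bounded. The functions $\M_\e u_n$ converge uniformly on $\overline\Omega$ by Dini's theorem, and hence so do the $u_n$.

The comparison principle also holds. Let $u$ be a subsolution and $v$ a supersolution, with $u\le v$ at the exterior points within distance $\e$ of $\Omega$. If $m=\sup_\Omega(u-v)>0$, then $u-v=m$ almost everywhere in $B_\e(x)$ for every limit $x$ of a maximizing sequence. Repeating this we reach a ball outside $\Omega$, which is a contradiction.

\subsection{Main results}

\begin{theorem}\label{A}
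Let $\X\in\mathfrak X$, $\mu(B_1(x_0))\ge v_0>0$, $0<\e\le R\le1$ and $0<\gamma<1$. If $u$ is $p$-harmonious in $B_{10R}(x_0)$, then
$$
|u(x)-u(y)|\le C\Big(\frac{d(x,y)+\e}{R}\Big)^{\gamma}\osc_{B_{10R}(x_0)}u
\qquad\text{for }x,y\in B_R(x_0).
$$
If moreover $u\ge0$ in $B_{10R}(x_0)$, then
$$
\sup_{B_R(x_0)}u\le C\inf_{B_R(x_0)}u .
$$
The constants depend only on $N$, $p$, $v_0$ and $\gamma$.
\end{theorem}

An open set $\Omega\ne\X$ has \emph{exterior corkscrews} if there are $c,r_0>0$ such that, for all $z\in\partial\Omega$ and $r\le r_0$, the set $B_r(z)\setminus\Omega$ contains a ball of radius $cr$.

\begin{theorem}\label{B}
Let $\X\in\mathfrak X$, let $\Omega\subset\X$ be a bounded open set with exterior corkscrews, and let $f$ be bounded and continuous on $\X$. Let $u_\e$ be the $p$-harmonious function in $\Omega$ which equals $f$ outside $\Omega$. As $\e\to0$, $u_\e$ converges uniformly on $\overline\Omega$ to the unique $u\in C(\overline\Omega)$ which is $p$-harmonic in $\Omega$ and equals $f$ on $\partial\Omega$.
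\end{theorem}

The interior convergence remains true when the space varies with $\e$; see Theorem \ref{C}.

\begin{remark}
The condition $\mu=\mathcal H^N$ cannot be dropped from Theorem \ref{B}. If $\mu=w\,\mathcal H^N$ on a smooth $N$-manifold, Taylor's formula leads to $\diver(w^2|\nabla u|^{p-2}\nabla u)=0$, while $p$-harmonic functions correspond to the weight $w$. We do not treat variable radii, the range $p<2$, spaces with boundary, or the exponent $\gamma=1$.
\end{remark}

\section{Basic estimates for $\M_\e$ and $\S_\e$}

\subsection{Estimates for $\M_\e$}

The failure of the mean value property is measured by
$$
\nu_x=N\mu-\Delta(d_x^2/2).
$$
Laplacian comparison gives $\nu_x\ge-C\lambda^2d_x^2\,\mu$. For almost every $s$, the Gauss--Green formula gives
\begin{equation}\label{nu}
s^{-N}\nu_x(B_s(x))=-s\,\frac{d}{ds}\frac{\mu(B_s(x))}{s^N}.
\end{equation}
Averaging over radii in $[s,2s]$ we obtain, for $\lambda s\le1$,
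\begin{equation}\label{nu2}
|\nu_x|(B_s(x))\le Cs^N\eta(x,2s).
\end{equation}

Let $\Gamma(s)=0$ for $s\ge\e$, and $\Gamma'(s)=(s-\e^Ns^{1-N})/N$ for $s<\e$. In $\R^N$, the integral of $\Gamma(|\cdot|)$ is $\omega_N\e^{N+2}/(2N+4)$, where $\omega_N$ is the volume of the unit ball. Let $\K$ be the integral operator whose kernel is $\Gamma(d(x,z))$ divided by this number. It is positive and symmetric, and $\K1(x)=1+O(\eta(x,\e))$.

\begin{lemma}\label{mean}
Suppose that $\eta=\eta(x,2\e)\le\frac12$. Let $f$ be Lipschitz in $B_\e(x)$, with $\Delta f$ bounded above there. Then
\begin{equation}\label{mean1}
\Big|\frac{2(N+2)}{\e^2}(\M_\e f-f)(x)-\K\Delta f(x)\Big|\le\frac{C\eta}{\e}\Lip f .
\end{equation}
If $\Delta f$ is bounded, then also
\begin{equation}\label{mean2}
|\K f-f|(x)\le C\e^2\|\Delta f\|_{L^\infty(B_\e(x))}+C\eta\,(|f(x)|+\e\Lip f).
\end{equation}
\end{lemma}

\begin{proof}
Away from $x$, the chain rule gives $\Delta\Gamma(d_x)=\mathbf 1_{B_\e(x)}\mu-\Gamma'(d_x)d_x^{-1}\nu_x$. Test with $f-f(x)$, which vanishes to first order at the pole:
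$$
\int_{B_\e(x)}(f-f(x))\,d\mu=\int\Gamma(d_x)\,d\Delta f+\int(f-f(x))\frac{\Gamma'(d_x)}{d_x}\,d\nu_x .
$$
By \eqref{nu2} on dyadic annuli, the last term is $O(\e^{N+1}\eta\Lip f)$. Since $\mu(B_\e(x))=\omega_N\e^N(1+O(\eta))$, we get \eqref{mean1}. For \eqref{mean2}, write $\K$ as a superposition of the averages $\M_s$, $s\le\e$, and apply \eqref{mean1} to each of them.
\end{proof}

\begin{lemma}\label{wass}
Let $d=d(x,y)\le1$, $\e\le1$ and $\eta=\eta(x,2\e)+\eta(y,2\e)\le\frac12$. The quadratic Wasserstein distance $W$ between the normalized restrictions of $\mu$ to $B_\e(x)$ and $B_\e(y)$ satisfies
$$
W^2\le d^2+C\e(d+\e)\eta+C\e^2(d+\e)^2 .
$$
\end{lemma}

\begin{proof}
Take an optimal plan and Kantorovich potentials $\varphi,\psi$ for the cost $d^2/2$. They are $(d+2\e)$-Lipschitz on the respective balls. Extend $\varphi$ to $\X$ as the transform of $\psi$.

Let $f$ be a Lipschitz probability density compactly supported in $B_\e(x)$. Reweight the plan by a function of its first variable so that its first marginal is $f\mu$, and call the second marginal $\mu'$. The new plan is optimal, with the same potentials. Jensen's inequality gives
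$$
\Ent(\mu')-\Ent(f\mu)\le\log\frac{\mu(B_\e(x))}{\mu(B_\e(y))}\le C\eta .
$$
By duality,
$$
\int\varphi\,(P_sf-f)\,d\mu\le\tfrac12W_2^2(P_sf\,\mu,\mu')-\tfrac12W_2^2(f\mu,\mu').
$$
Divide by $s$, let $s\to0$ and use the evolution variational inequality. We find $\Delta\varphi\le C\eta+C(d+\e)^2$ in $B_\e(x)$. The same holds for $\psi$ in $B_\e(y)$. Finally, $W^2/2=\M_\e\varphi(x)+\M_\e\psi(y)$ and $\varphi(x)+\psi(y)\le d^2/2$, so the result follows from \eqref{mean1}.
\end{proof}

\subsection{Estimates for $\S_\e$}

For a bounded function $u$, $t>0$ and $r\ge0$, put
\begin{equation}\label{U}
U(y,r)=\inf_x\Big\{u(x)+\frac{(d(x,y)+r)^2}{2t}\Big\}.
\end{equation}
By \emph{minimizers} we mean those for the lower semicontinuous envelope of $u$. They lie within distance $C\sqrt t$ of $y$. Let $g(y,r)$ be the largest value of $(d(x,y)+r)/t$ over the minimizers $x$.

As for the Hopf--Lax semigroup, $g$ is upper semicontinuous, $U$ is locally Lipschitz, and
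\begin{equation}\label{eik}
U_{rr}\le1/t,\qquad U_r=g,\qquad |\nabla U|\le g ,
\end{equation}
the last two almost everywhere. Here $\nabla$ and $\Delta$ act on $y$. Moving $y$ towards a farthest minimizer shows that $|\nabla U|=g$ almost everywhere on $\{g>r/t\}$. On the open set where all minimizers satisfy $r<d(x,y)<1$, Laplacian comparison gives
\begin{equation}\label{lap}
\Delta U\le C/t .
\end{equation}
We write $\delta_\e^2U(y,r)=\e^{-2}(U(y,r+\e)+U(y,r-\e)-2U(y,r))$.

The next lemma uses the same property of geodesic spaces as the estimate for the midrange in \cite{LA,AL}.

\begin{lemma}\label{mid}
If $r\ge\e$ and $d(x,y)\ge\e$, then
$$
\frac{U(y,r+\e)+U(y,r-\e)}2\le\S_\e u(x)+\frac{(d(x,y)+r)^2}{2t}.
$$
\end{lemma}

\begin{proof}
Call the last term $c$. Using all points of $B_\e(x)$ as competitors gives $U(y,r-\e)\le\inf_{B_\e(x)}u+c$. Using the points of $B_\e(x)$ on a geodesic from $x$ to $y$ gives $U(y,r+\e)\le\sup_{B_\e(x)}u+c$.
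\end{proof}

\subsection{The volume of small balls}

We first isolate an elementary iteration, which will be used twice. Given $u$ and $x$, put $a(r)=\frac1{2r}\osc_{B_r(x)}u$.

\begin{defn}
The function $u$ is \emph{$\theta$-linear at $(x,r)$} if there is $b\ge0$ such that, for $s=\theta r$ and $s=\theta^2r$, both numbers
\begin{equation}\label{incr}
\sup_{B_s(x)}u-u(x),\qquad u(x)-\inf_{B_s(x)}u
\end{equation}
differ from $bs$ by at most $s\,a(r)/100$.
\end{defn}

By the interior $C^{1,\beta}$ estimate \cite{L}, euclidean harmonic and $p$-harmonic functions are $\theta$-linear for all small $\theta$, even with $200$ in place of $100$.

\begin{lemma}\label{iter}
Let $0<\sigma<1$ and $\theta^\sigma\le\frac12$. Suppose that $u$ is $\theta$-linear at $(x,\theta^ir)$ for $0\le i\le n$, and let $\theta^nr\le s\le r$. Then $a(s)\le C_\theta(r/s)^\sigma a(r)$. If $a(\theta r)\ge a(r)/2$, both numbers in \eqref{incr} are at least $C_\theta^{-1}s\,(s/r)^\sigma a(r)$.
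\end{lemma}

\begin{proof}
The numbers $a_i=a(\theta^ir)$ satisfy $|a_{i+2}-a_{i+1}|\le a_i/50$. Thus $a_i\le2^i\max\{a_0,a_1\}$, and $a_{i+1}\ge a_i/2$ implies $a_{i+2}\ge a_{i+1}/2$. In that case the numbers \eqref{incr} at $s=\theta^{i+1}r$ are at least $s(a_{i+1}-a_i/50)\ge s\,a_{i+1}/2$.
\end{proof}

It is proved in \cite{BMS} that $\eta(\cdot,r)=o(r)$ in $L^1_{\rm loc}$. We need an exponent close to $2$. For integral estimates of volume deficits on smooth manifolds, see also \cite{Sc}. Step 1 below is a form of the transformation theorem of \cite{CJN}.

\begin{prop}\label{volume}
For each $\sigma>0$ there are $\delta,C>0$, depending only on $N$ and $\sigma$, such that if $(x_0,1)$ is $\delta$-flat then
$$
\int_{B_1(x_0)}\ \sup_{x\in B_r(y)}\eta(x,r)\,d\mu(y)\le Cr^{2-\sigma}\qquad(0<r\le1).
$$
\end{prop}

\begin{proof}
It suffices to obtain the exponent $2-12\sigma$, for small $r$ and $\sigma$.

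\emph{Step 1: harmonic coordinates.} By (R2) and (R4), there is a harmonic map $h:B_8(x_0)\to\R^N$ close to the euclidean coordinates. Its Gram matrix $G=(\nabla h_i\cdot\nabla h_j)$ is bounded in $L^\infty\cap W^{1,2}(B_6(x_0))$. The Poincar\'e inequality provides a function $m$, bounded in $L^2$, such that
$$
|G(x)-G(y)|\le d(x,y)(m(x)+m(y)),\qquad \fint_{B_s(x)}|G-G(x)|\le s\,m(x)
$$
for almost all $x,y\in B_3(x_0)$ and all $s\le1$.

Fix a small $\theta$. By compactness, if $\delta$ is small then harmonic functions are $\theta$-linear at $\delta$-flat pairs. Apply Lemma \ref{iter} to $\xi\cdot h$, $|\xi|=1$. With the local maximum estimate and the Poincar\'e inequality, it gives $\fint_{B_r(x)}G\ge cr^{2\sigma}I$.

Put $\tau=r^{3\sigma}$, and call $x$ \emph{good} if $rm(x)\le c_1\tau$, where $c_1$ is small. The other points have measure at most $Cr^2\tau^{-2}$. At good points $G(x)\ge\tau I$. Let $A(x)=\max\{G(x),\tau\}^{-1}$, in the sense of functional calculus, and define
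$$
Q_x=\tfrac12(h-h(x))\cdot A(x)(h-h(x)),\qquad R_x=Q_x-\tfrac12d_x^2 .
$$
We always have $|R_x|\le C\tau^{-1}d_x^2$. If $x$ is good, the Gram matrix of $A(x)^{1/2}h$ is within $Cc_1$ of $I$ in mean on each $B_s(x)$, $s\le4r$. A euclidean harmonic map with Gram matrix $I$ is an isometry. So by compactness $|R_x|\le c_2d_x^2$ on $B_r(x)$, where $c_2\to0$ as $c_1,\delta\to0$.

\emph{Step 2: a cancellation.} Define $e_1,e_2$ by
$$
\Delta Q_x=N+e_1(x,\cdot),\qquad |\nabla Q_x|^2=2Q_x+d_x^2\,e_2(x,\cdot).
$$
For $d(x,y)\le r$ and $b=r(m(x)+m(y))$ we claim that
$$
|e_i(x,y)|\le C\tau^{-4}b,\qquad |e_i(x,y)+e_i(y,x)|\le C\tau^{-4}b^2 .
$$
This is clear if one of the points is not good, since then $b\ge c_1\tau$. If both are good and $\xi=(h(y)-h(x))/d(x,y)$, it follows from
$$
e_1=\tr\big(A(x)(G(y)-G(x))\big),\qquad e_2=\xi\cdot A(x)(G(y)-G(x))A(x)\xi .
$$
Let $\varphi$ be a Lipschitz cutoff supported in $B_2(x_0)$ and equal to $1$ on $B_1(x_0)$. Exchanging $x$ and $y$, we get for every $\Psi\ge0$ supported in $[0,r]$
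\begin{equation}\label{cancel}
\Big|\iint\varphi(x)\Psi(d(x,y))e_i(x,y)\,d\mu\,d\mu\Big|\le C\tau^{-4}r^2\int_0^r\Psi(s)s^{N-1}ds .
\end{equation}

\emph{Step 3: the integrated deficit.} Fix $x$ and drop it from the notation. Write $[f](s)=\frac d{ds}\int_{B_s}f\,d\mu$, and let $w(s)$ be the bounded quantity in \eqref{nu}. We have $\Delta R=e_1\mu+\nu$ and, off $x$, $\diver(d^{1-N}\nabla d)=-d^{-N}\nu$. Hence, for almost every $s\le r$,
\begin{align*}
[\nabla R\cdot\nabla d](s)&=s^Nw(s)+\int_{B_s}e_1\,d\mu,\\
s^{1-N}[R](s)&=\int_0^s\rho^{1-N}[\nabla R\cdot\nabla d](\rho)\,d\rho-\int_{B_s}Rd^{-N}d\nu .
\end{align*}
Insert these in $0\le|\nabla R|^2=2R+d^2e_2-2d\,\nabla R\cdot\nabla d$. The result is
$$
w(s)\le s^{-2}\int_0^sw(\rho)\rho\,d\rho+s^{-2}\int_{B_s}|R|d^{-N}d|\nu|+\Lambda(s),
$$
where
$$
\Lambda(s)=\tfrac12s^{1-N}[e_2](s)-s^{-N}\int_{B_s}e_1+s^{-2}\int_0^s\rho^{1-N}\int_{B_\rho}e_1\,d\rho .
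$$
Now integrate against $\varphi(x)\,d\mu(x)$, and let $M$ be the essential supremum of $\int\varphi|w(s)|\,d\mu$ over $s\le r$. Recall that $|w|\le s^{-N}|\nu|(B_s)\le w+Cs^2$. By Step 1 and \eqref{cancel},
$$
M\le(\tfrac12+C_Nc_2)M+C\tau^{-4}r^2 .
$$
So $M\le Cr^{2-12\sigma}$ if $c_2$ is small. This holds for every small $r$, and $\vartheta=1$ almost everywhere. Integrating \eqref{nu} gives $\int_{B_1(x_0)}\eta(\cdot,r)\le Cr^{2-12\sigma}$.

\emph{Step 4: the supremum.} Consider the locally Lipschitz function
$$
F(x)=r^{-N-1}\int_0^\infty e^{-s/r}\big(\vol_\lambda(s)-\mu(B_s(x))\big)ds=\text{const}-r^{-N}\int e^{-d_x/r}d\mu .
$$
We have $\eta(x,r)\le C(F(x)+r^2)$ and, by Step 3, $\int_{B_1(x_0)}F\le Cr^{2-12\sigma}$. It remains to prove $|\nabla F|\le F/r$, which gives $F(x)\le eF(y)$ when $d(x,y)\le r$.

Let $x$ have euclidean tangent cone, let $x_i\to x$, and fix $\kappa>0$. For almost every $z$, let $z_i$ be the point at the fraction $s_i=d(x,x_i)/\kappa$ of the geodesic from $x$ to $z$. Then
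$$
d(x_i,z)-d(x,z)\le d(x_i,z_i)-d(x,z_i).
$$
After dividing distances by $s_i$, the images of $\mu$ under $z\mapsto z_i$ subconverge to a measure $\mu'$ on $\R^N$. It has the same radial distribution as $\mu$ about $x$. By measure contraction $\mu'\le\mu_\lambda$, where $\mu_\lambda$ is the model volume in normal coordinates. Thus, for some unit vector $\xi_0$,
$$
\limsup_i\frac{F(x_i)-F(x)}{d(x_i,x)}\le r^{-N-1}\int e^{-|\xi|/r}\,\frac{|\xi-\kappa\xi_0|-|\xi|}{\kappa}\,d\mu'(\xi).
$$
Replacing $\mu'$ by $\mu_\lambda$ changes the right side by at most $F(x)/r$. The resulting integral tends to $0$ with $\kappa$, by symmetry. Since $|\nabla F|$ is at most the ascending slope almost everywhere, the proof is complete.
\end{proof}

\section{A linear inequality for $p$-harmonic functions}

This section concerns the inequality
\begin{equation}\label{linear}
\Delta U+kU_{rr}\le(N-1)\,t\,g^2
\end{equation}
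for the function \eqref{U}, understood weakly in the variables $(y,r)$.

\begin{lemma}\label{criterion}
Let $u$ be bounded and lower semicontinuous. Suppose that, for every $\Omega'\Subset\Omega$ and all small $t$, \eqref{linear} holds in an open subset of full measure of
$$
A=\{(y,r)\in\Omega'\times(0,t):\ d(x,y)>r\text{ for every minimizer }x\}.
$$
Then $u$ is $p$-superharmonic in $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{eik} and \eqref{lap}, $\Delta U$ and $U_{rr}$ are measures on $A$ with non-positive singular parts. Their densities $a$ and $b$ are bounded above, and $a+kb\le(N-1)tg^2$ almost everywhere.

Fix $0<\kappa<1$. Let $\beta(s)=s^k\chi(s/\kappa)$, where $\chi$ is smooth and non-decreasing, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Let $\varphi\ge0$ be a test function in $\Omega'\times(0,\kappa t/4)$, and put $G=(U(y,r+\tau)-U(y,r))/\tau$ for $0<\tau<\kappa t/4$. Every minimizer satisfies $tG\le d(x,y)+r+\tau/2$. Hence the Lipschitz function $\varphi\beta(G)$ is supported in $A$, and
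$$
-\int\beta(G)\nabla U\cdot\nabla\varphi\le\int\varphi\,\big(\beta(G)a+\beta'(G)\nabla G\cdot\nabla U\big).
$$
By the Cauchy--Schwarz inequality and \eqref{eik}, on $A$ we have
$$
\nabla G\cdot\nabla U\le g(y,r)\,\frac{g(y,r+\tau)-g(y,r)}\tau .
$$
The quotient is at most $1/t$, and tends to $b$ almost everywhere as $\tau\to0$. Since $0\le s\beta'(s)-k\beta(s)\le C\kappa^k$, Fatou's lemma gives
$$
-\int\beta(|\nabla U|)\nabla U\cdot\nabla\varphi\le\int\varphi\,\big((N-1)tg^p+C\kappa^k/t\big).
$$

Let $w=U(\cdot,0)$. As $r\to0$ we have $\limsup|\nabla U|\le g(\cdot,0)=|\nabla w|$, so $\nabla U\to\nabla w$ strongly. Concentrate $\varphi$ at $r=0$, and then let $\kappa\to0$. This gives $\Delta_pw\le(N-1)t|\nabla w|^p$. Therefore, for each $c>0$, the function $(1-e^{-cw})/c$ is $p$-superharmonic in $\Omega'$ when $t$ is small. Now let $t\downarrow0$ and then $c\downarrow0$. Both limits are increasing.
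\end{proof}

Lipschitz regularity of $p$-harmonic functions in $\RCD$ spaces was proved in \cite{BV} for a range of exponents. We need it for all $p>2$, and it follows from the argument that gives \eqref{linear}.

\begin{prop}\label{pharm}
Let $u$ be bounded and lower semicontinuous, and $p$-harmonic in a bounded open set $O\ne\X$.
\begin{itemize}
\item[(a)] Inequality \eqref{linear} holds in the open set of those $(y,r)$, $r>0$, whose minimizers all lie in $O\setminus\{y\}$.
\item[(b)] If $B_2(x_0)\subset O$, the Lipschitz constant of $u$ on $B_{1/2}(x_0)$ is at most $C(N,p)\osc_{B_2(x_0)}u$.
\end{itemize}
\end{prop}

\begin{proof}
Let $O'=\{\dist(\cdot,\X\setminus O)>s\}$ with $s$ small, and let $v$ be a bounded continuous extension of $u|_{\overline{O'}}$. Put $\tau=\e^2/(2N+4)$. The iteration in Section 2.2 also produces a solution of
$$
u_\e=\alpha\S_\e u_\e+(1-\alpha)P_\tau u_\e\ \text{ in }O',\qquad u_\e=v\ \text{ outside }O'.
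$$

Along a subsequence, $u_\e$ $\Gamma$-converges on $\overline{O'}$ to a function $u_*$. Form \eqref{U} for $u_\e$ and $u_*$, with the infimum taken over $\overline{O'}$. Then $U_\e\to U_*$ locally uniformly, and minimizers accumulate at minimizers. Take a compact set on which $r>0$ and all minimizers for $U_*$ lie in $O'\setminus\{y\}$. There, Lemma \ref{mid} and the coupling in (R3) give
$$
\tau^{-1}(P_\tau U_\e-U_\e)+k\,\delta_\e^2U_\e\le(N-1)tg_\e^2+o(1).
$$
Test with non-negative functions which are smooth in $r$ and have bounded Laplacian. In the limit, $U_*$ satisfies \eqref{linear}. By Lemma \ref{criterion}, $u_*$ is $p$-superharmonic in $O'$.

Next we check the boundary values. Given $z\in\partial O'$ and $\rho<s$, there is $z'$ with $d(z,z')=\rho$ and $B_\rho(z')\cap O'=\emptyset$. Choose a smooth non-decreasing $\phi\ge-\rho$, constant near $0$ and near $\infty$, with $\phi(\rho)=0$ and $\phi(2\rho)\ge\osc v$. We also require $\phi''\le-\Lambda\phi'<0$ on a neighbourhood of $d_{z'}(\overline{O'})$. For large $\Lambda$, the function $b=\phi(d_{z'})$ satisfies $\Delta b\le-c<0$ near $\overline{O'}$. So $P_\tau b\le b-c\tau/2$ and $\S_\e b\le b$ in $O'$ for small $\e$. The maximum principle yields
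$$
|u_\e-v(z)|\le\osc_{B_{3\rho}(z)}v+\rho+b .
$$
Thus $u_*=u$ on $\partial O'$, and $u_*\ge u$ by comparison. Applying this also to $-u$, we see that $u_\e\to u$ uniformly on $\overline{O'}$. Since $s$ is arbitrary, (a) follows.

For (b), we may take $O=B_2(x_0)$ and $0\le v\le1$. Put $Z(y,r)=\osc_{B_r(y)}u_\e$. If $x\in B_r(y)$ and $r>\e$, the ball $B_\e(x)$ is contained in $B_{r+\e}(y)$ and meets $B_{r-\e}(y)$. Together with (R3), this gives, for $y\in B_1(x_0)$ and $\e<r\le1/2$,
$$
Z(y,r)\le\frac\alpha2\big(Z(y,r+\e)+Z(y,r-\e)\big)+(1-\alpha)P_\tau\big[Z(\cdot,e^{(N-1)\tau}r)\big](y).
$$
Let $0\le\psi\le1$ have bounded Laplacian, with $\psi=0$ on $B_{1/2}(x_0)$ and $\psi=1$ off $B_1(x_0)$. Choose $B$, and then $A$, large in terms of $N$ and $p$. The function $\Phi=A(r-Br^2)+\psi(y)$ satisfies the opposite strict inequality for $r\le1/(4B)$. It is at least $1$ for $1/(4B)\le r\le1/(2B)$. Finally, $Z=o(1)$ for $r\le\e$, by the uniform convergence. The maximum principle gives $Z\le\Phi+o(1)$, and (b) follows.
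\end{proof}

The following consequence is a relative of the Rad\'o type theorem in \cite{JL}.

\begin{cor}\label{rado}
Let $u$ be bounded and lower semicontinuous in $\Omega$, and $p$-harmonic in an open set $O\subset\Omega$. Suppose that, for almost every $y$, no function $c-(d_y+r)^2/2t$ with $r,t>0$ touches $u$ from below at a point of $\Omega\setminus(O\cup\{y\})$. Then $u$ is $p$-superharmonic in $\Omega$.
\end{cor}

\begin{proof}
The statement is local. Combine Proposition \ref{pharm}(a) with Lemma \ref{criterion}.
\end{proof}

\section{Passage to the limit in flat balls}

\subsection{Consistent sequences}

By a \emph{sequence} we mean pointed spaces $(\X_j,x_j)$ in $\mathfrak X$ converging to $(\X,x_\infty)$ as in (R2), together with steps $\e_j\to0$. We realize the convergence in a common space.

We call $u_j$ (super)solutions in an open set $O\subset\X$ if they are uniformly bounded and, for large $j$, are (super)solutions with step $\e_j$ in a fixed neighbourhood of any given compact subset of $O$. Their lower limit is
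$$
u_*(x)=\inf\{\liminf u_j(y_j):y_j\to x\},
$$
and the upper limit $u^*$ is defined similarly.

\begin{defn}
A sequence is \emph{consistent} in $O$ if, along every subsequence and in every open subset of $O$,
\begin{itemize}
\item[(i)] lower limits of supersolutions are $p$-superharmonic;
\item[(ii)] solutions subconverge locally uniformly to $p$-harmonic functions.
\end{itemize}
\end{defn}

Consistency is a local property. We say that $H(c)$ holds at $(x,r)$ if every supersolution in $B_{4r}(x)$ which is non-negative there satisfies
$$
\inf_{B_{2r}(x)}u\ge c\inf_{B_r(x)}u .
$$
Non-negative supersolutions satisfy $u(y)\ge\frac\alpha2\sup_{B_\e(y)}u$. Hence
\begin{equation}\label{trivial}
H\big((\alpha/2)^{2n}\big)\ \text{ holds whenever }\ \e\le r\le n\e .
\end{equation}

\begin{lemma}\label{dirichlet}
Suppose that (ii) holds in $O$. Suppose also that, near each compact subset of $O$, there are $c,r_0>0$ such that $H(c)$ holds for $\e_j\le r\le r_0$ and large $j$. Then the sequence is consistent in $O$.
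\end{lemma}

\begin{proof}
We start with a boundary estimate. Let $D$ have exterior corkscrews, let $h$ be the solution in $D$ with continuous exterior values $f$, and let $z\in\partial D$. The function $w=(h-\sup_{B_{R}(z)}f)_+$ is a subsolution in $B_R(z)$, and vanishes there outside $D$. Apply $H(c)$ a bounded number of times to $\sup_{B_{Cr}(z)}w-w$, starting from a corkscrew ball. We get $\sup_{B_r(z)}w\le(1-c')\sup_{B_{Cr}(z)}w$ for $C\e\le r\le R/C$. Iterating, and doing the same for $-h$, we find for small $R$
\begin{equation}\label{bdry}
|h(x)-f(z)|\le\osc_{B_R(z)}f+C\Big(\frac{d(x,z)+\e}R\Big)^{\beta}\osc f ,
\end{equation}
where $C,\beta>0$ depend only on $c$ and the corkscrew constant.

Now let $u_j$ be supersolutions. Let $\Omega'$ be compactly contained in their domain, and let $v\in C(\overline{\Omega'})$ be $p$-harmonic with $v<u_*$ on $\partial\Omega'$. We must show that $v\le u_*$ on the compact set $F=\{v\ge u_*\}$. Extend $v$ continuously to the ambient space, take $s$ small, and set
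$$
N_j=\{x\in\X_j:\dist(x,F)\ge2s\},\qquad D_j=\{x\in\X_j:\dist(x,N_j)>s\}.
$$
The sets $D_j$ have uniform exterior corkscrews, because $\X_j$ is geodesic. For large $j$ we have $v\le u_j$ on $\{s\le\dist(\cdot,F)\le3s\}$. So the solutions $h_j$ in $D_j$ with exterior values $v$ satisfy $h_j\le u_j$ in $D_j$.

Along a subsequence, the complements of $D_j$ converge to the complement of an open set $D$ with $F\subset D\Subset\Omega'$. By (ii) and \eqref{bdry}, $h_j$ subconverges to a $p$-harmonic function in $D$ with boundary values $v$. This function is $v$, so $v\le u_*$ on $F$.
\end{proof}

\subsection{Supersolutions with non-degenerate slope}

The following is the main step of the paper.

\begin{prop}\label{key}
There are $\sigma,\delta>0$, depending only on $N$ and $p$, with the following property. Consider a sequence in which $(x_j,1)$ is $\delta$-flat. Let $u_j$ be uniformly bounded supersolutions in $B_2(x_j)$, converging uniformly to $u$. Suppose that, for some $L$,
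\begin{equation}\label{nondeg}
L^{-1}s^{1+\sigma}\le u_j(x)-\inf_{B_s(x)}u_j\le\osc_{B_s(x)}u_j\le Ls^{1-\sigma}
\end{equation}
whenever $x\in B_2(x_j)$ and $L\e_j\le s\le1$. Then $u$ is $p$-superharmonic in $B_{1/4}(x_\infty)$.
\end{prop}

\begin{proof}
We omit $j$ where possible. The notation $A\lesssim B$ means $A\le C\e^{-C_0\sigma}B$, where $C$ is independent of $j$ and $C_0$ depends only on $N$ and $p$. At the end $\sigma$ is chosen small, and then $\delta$ is given by Proposition \ref{volume}. Put
$$
\kappa_0=\frac1{N+2},\quad \kappa=\frac{\kappa_0}{14},\quad t=\e^{\frac12+\kappa},\quad \ell=\e^{1-3\kappa},\quad r_0=t\e^{3\sigma}.
$$
These choices ensure that
\begin{equation}\label{scales}
\frac{t^2}\e,\qquad \frac{\e^2}{\ell^2},\qquad \frac{\e^2}{\ell t^2},\qquad \frac\ell t,\qquad \frac1t\Big(\frac\ell t\Big)^{1+\kappa_0}\qquad\text{are all at most }\e^\kappa .
\end{equation}

\emph{Step 1: the discrete linear inequality.} Let $U$ be given by \eqref{U}. For $y\in B_{3/2}(x_j)$, $0<r<r_0$ and small $\e$, every minimizer $x$ satisfies
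\begin{equation}\label{dist}
r_0<d(x,y)<t\e^{-\sigma}.
\end{equation}
Indeed, comparison with the competitor $y$ gives $d^2/2t\le C(d+\e)^{1-\sigma}$, where $d=d(x,y)$. This is the upper bound. The lower bound in \eqref{nondeg} with $s=t\e^\sigma$ gives $U(y,r)\le u_j(y)-s^{1+\sigma}/2L$. So $(d+\e)^{1-\sigma}\ge cs^{1+\sigma}$, which is the lower bound. Consequently
$$
1\lesssim U_r=|\nabla U|\lesssim1,\qquad \Delta U\le C/t,\qquad U_{rr}\le1/t .
$$

Let $\eta^*(y)$ be the supremum of $\eta(x,3t\e^{-\sigma})$ over $d(x,y)<3t\e^{-\sigma}$. By Proposition \ref{volume}, $\int_{B_1(x_j)}\eta^*\lesssim t^2$. With $W$ as in Lemma \ref{wass}, Minkowski's inequality gives
$$
\M_\e U(y,r)\le\M_\e u_j(x)+(W+r)^2/2t .
$$
As $r\le d$, we have $(W+r)^2-(d+r)^2\le2(W^2-d^2)_+$. Let $x$ run through a minimizing sequence, and use \eqref{super} and Lemmas \ref{mean}, \ref{wass} and \ref{mid}. For $r\ge\e$ we obtain
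\begin{equation}\label{D}
D:=f-\K\Delta U-k\,\delta_\e^2U\ge0,
\end{equation}
where $0\le f\lesssim\eta^*/\e+t$. In particular $\int_{B_1(x_j)}f\lesssim\e^\kappa$ and $D\lesssim1/\e$. Note that $\delta_\e^2U=\J U_{rr}$, where $\J$ is convolution in $r$ with the probability density $\e^{-2}(\e-|r|)_+$.

\emph{Step 2: smoothing.} Let $\PP$ be $P_{\ell^2}$ in $y$ composed with convolution in $r$ by an even, non-negative mollifier of width $\ell$. Put
$$
V=\PP U,\qquad G=V_r,\qquad E=G^2-|\nabla V|^2 .
$$
Here $U$ is first multiplied by a cutoff with bounded Laplacian, supported in $B_{3/2}(x_j)$ and equal to $1$ on $B_{5/4}(x_j)$. By (R3), distances larger than $\ell\e^{-\sigma}$ contribute $O(\e^n)$, for every $n$, to the estimates below. We omit those terms.

Let $Q(s)=B_s(x_j)\times\{|r-r_0/2|<sr_0/2\}$. From now on, integrals are taken with respect to $d\mu\,dr/r_0$. Fix $\frac14\le s<s'<1$ and put
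$$
J=J(s')=\int_{Q(s')}D .
$$
The other integrals are over boxes between $Q(s)$ and $Q(s')$, which may shrink slightly from one estimate to the next. For a measure or function $w$, let $\overline w(z)$ be $\ell^{-N-1}$ times its total variation in the ball of $\X_j\times\R$ with centre $z$ and radius $C\ell\e^{-\sigma}$. This $C$ may also change.

Let $Z=\overline{\Delta U}+\overline{U_{rr}}$. By \eqref{D},
$$
\K(C/t-\Delta U)+k\,\J(1/t-U_{rr})\le C'/t+D,
$$
and both measures on the left are non-negative. Since also $\Lip U\lesssim1$, we get
\begin{equation}\label{Z}
Z\lesssim\min\Big\{\frac1t+\overline D,\ \frac1\ell\Big\},\qquad \int Z\lesssim\frac1t+J,\qquad \int Z^2\lesssim\frac1{t^2}+\frac J\ell .
\end{equation}
Moreover $1\lesssim G\lesssim1$, $G_r\le1/t$, and $|\Delta V|+|G_r|+\ell^2|G_{rrr}|\lesssim Z$.

Let $\psi$ be a cutoff with $|\nabla\psi|+|\Delta\psi|+t|\psi_r|+t^2|\psi_{rr}|\lesssim1$. Integration by parts gives
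\begin{equation}\label{gradG}
\int\psi|\nabla G|^2=\frac12\int\psi_{rr}|\nabla V|^2+\int G_r(\psi\Delta V+\nabla\psi\cdot\nabla V)\lesssim\frac1{t^2}+\frac J\ell .
\end{equation}

\emph{Step 3: $V$ almost satisfies $V_r=|\nabla V|$.} We claim that
\begin{equation}\label{E}
\frac1t\int|E|\lesssim\e^\kappa(1+J).
\end{equation}
By (R3), $E\ge-C\ell^2G^2$. By Jensen's inequality, $G^2\le\PP|\nabla U|^2$. Put $b(z)=\ell^{-1}\sup_{B_\ell(z)}|U-V|\lesssim1$. Then
$$
\int\psi E\le\int(\PP\psi-\psi)|\nabla U|^2+\int\psi\,\nabla(U-V)\cdot\nabla(U+V)\lesssim\frac{\ell^2}{t^2}+\ell+\ell\int bZ .
$$
The Lipschitz bound on $U-V$ shows that $b^{N+2}\lesssim\ell^{-1}\,\overline{U-V}$. We also have $\int|U-V|\lesssim\ell^2\int Z$. Hence $\int b\lesssim(\ell/t+\ell J)^{\kappa_0}$. Use this if $J\le1/t$, and use $b\lesssim1$ otherwise. In both cases
$$
\ell\int bZ\lesssim\frac\ell t\int b+\ell J\lesssim\Big(\frac\ell t\Big)^{1+\kappa_0}+\ell J .
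$$
Now \eqref{E} follows from \eqref{scales}.

\emph{Step 4: testing with the weight $G^k$.} Let $\chi\ge0$ be Lipschitz and supported in $Q(s)$, with $\chi+|\nabla\chi|+t|\chi_r|\lesssim1$. Put $\varphi=\chi G^k$ and multiply \eqref{D} by $\PP\varphi$. By the symmetry of the kernels,
$$
\int\varphi\,\PP D=\int f\,\PP\varphi-\int\varphi(\Delta V+kG_r)-\mathcal R,
$$
where
$$
\mathcal R=\int(\K-1)\PP\varphi\ \Delta U+k\int(\J-1)\PP\varphi\ U_{rr}.
$$

The kernels of $\Delta\PP$ and $\partial_r^2\PP$ have mean zero. So the Poincar\'e inequality gives, on $B_{2\ell}(z)$,
$$
|\Delta\PP\varphi|+|\partial_r^2\PP\varphi|\lesssim\ell^{-2}Y(z),\qquad Y=\min\big\{1,\ \ell\,\overline{|\nabla\varphi|+|\varphi_r|}\big\}.
$$
By \eqref{Z} and \eqref{gradG}, $\int Y\lesssim\ell/t+(\ell J)^{1/2}$. Using \eqref{mean2}, \eqref{Z} and \eqref{scales},
$$
|\mathcal R|\lesssim\frac{\e^2}{\ell^2}\int YZ+\int\eta^*Z\lesssim\frac{\e^2}{\ell^2}\Big(\frac\ell{t^2}+J\Big)+\frac{t^2}\ell\lesssim\e^\kappa(1+J).
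$$

For the main term, note that $\nabla G\cdot\nabla V=GG_r-E_r/2$. Integrating by parts in $y$ and then in $r$,
\begin{multline*}
-\int\varphi(\Delta V+kG_r)=\int G^k\nabla V\cdot\nabla\chi\\
+\frac k2\int\chi_rG^{k-1}E+\frac{k(k-1)}2\int\varphi\frac E{G^2}G_r .
\end{multline*}
Estimate \eqref{E} controls the second integral on the right. It also allows us to replace $G^k$ by $|\nabla V|^k$ in the first. In the third, the set $\{E<0\}$ contributes $\lesssim\ell$. If $k\ge1$, the rest is bounded above by means of $G_r\le1/t$ and \eqref{E}.

If $k<1$ we absorb the rest instead. By \eqref{D}, $-k\delta_\e^2V\le\PP D+C/t$. Since $|\delta_\e^2V-G_r|\lesssim\e^2\ell^{-2}Z$, it follows that
$$
-kG_r-\PP D\lesssim\frac1t+\frac{\e^2}{\ell^2}\overline D .
$$
As $E\le G^2$, the third term exceeds $\frac12\int\varphi\,\PP D$ by an amount $\lesssim\e^\kappa(1+J)$. In all cases,
\begin{equation}\label{weak}
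\frac12\int\varphi\,\PP D\le\int|\nabla V|^{p-2}\nabla V\cdot\nabla\chi+C\e^{\kappa-C_0\sigma}(1+J).
\end{equation}

\emph{Step 5: conclusion.} Taking for $\chi$ a cutoff, \eqref{weak} gives $J(s'')\lesssim1+\e^\kappa J(s')$ whenever $s''<s'$. Initially $J\lesssim1/\e$. If $\sigma$ is small, a bounded number of iterations yields $J(1/2)\lesssim1$. Then \eqref{weak} and $D\ge0$ give
\begin{equation}\label{weak2}
\int|\nabla V|^{p-2}\nabla V\cdot\nabla\chi\ge-o(1)
\end{equation}
for all $\chi$ as above supported in $Q(1/4)$. Note also that $V\to u$ uniformly.

Let $v$ be $p$-harmonic in $\Omega'\Subset B_{1/4}(x_\infty)$ and continuous up to the boundary, with $v<u$ on $\partial\Omega'$. It is locally Lipschitz, by Proposition \ref{pharm}. Modify it outside a neighbourhood of the compact set $\{v\ge u\}$ so that it becomes Lipschitz with compact support, and take $v_j\to v$ as in (R5). Below, $(v_j-V)_+$ and $(v-u)_+$ are set equal to zero outside that neighbourhood.

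Use \eqref{weak2} with $\chi=\zeta(r/r_0)(v_j-V)_+$, where $\zeta\ge0$ is a fixed bump function. By Young's inequality, there are $r_j$ such that $w_j=v_j-(v_j-V(\cdot,r_j))_+$ satisfies
$$
\int_{\X_j}|\nabla w_j|^p\,d\mu\le\int_{\X_j}|\nabla v_j|^p\,d\mu+o(1).
$$
By (R5), the energy of $v-(v-u)_+$ is at most that of $v$. Minimizers are unique, so $v\le u$.
\end{proof}

\subsection{Induction on the scale}

Fix $\sigma$ and $\delta$ as in Proposition \ref{key}. Fix $\theta$ with $\theta^\sigma\le\frac12$ for which euclidean $p$-harmonic functions are $\theta$-linear with the constant $200$. By the weak Harnack inequality, there is $c_0>0$ such that non-negative $p$-superharmonic functions in a ball $B_4$ of an $\RCD(0,N)$ space satisfy $\inf_{B_3}u\ge2c_0\inf_{B_1}u$.

Call $(x,r)$ \emph{regular} for the step $\e$ if $H(c_0)$ holds at $(x,r)$ and every solution in $B_r(x)$ is $\theta$-linear at $(x,r)$. The margins in the choices of $\theta$ and $c_0$ have the following consequence.
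\begin{itemize}
\item[($*$)] If $(x_j,1)$ is $\delta_j$-flat with $\delta_j\to0$, and the sequence is consistent in $B_5(x_\infty)$, then $(x_j,1)$ is regular for large $j$.
\end{itemize}
Indeed, normalize a solution by $\osc_{B_1}u_j=1$, or a supersolution by $\inf_{B_1}u_j=1$ and truncation at $1$, and pass to the limit. The next lemma goes in the opposite direction.

\begin{lemma}\label{converse}
Suppose that there are $n,r_0>0$ such that, near each compact subset of $O$ and for large $j$, all pairs $(x,r)$ with $n\e_j\le r\le r_0$ are $\delta$-flat and regular. Then the sequence is consistent in $O$.
\end{lemma}

\begin{proof}
By Lemma \ref{dirichlet} and \eqref{trivial}, we only need (ii). By Lemma \ref{iter}, solutions $u_j$ subconverge locally uniformly to a continuous function $u$. Fix $x$, and let $a(r)$ refer to $u$ and $x$.

Suppose that $a(\theta r)>a(r)/2$ for arbitrarily small $r$, and fix one such radius. The same inequality holds for $u_j$ at all centres near $x$. By Lemma \ref{iter}, $u_j$ and $-u_j$ satisfy \eqref{nondeg} after a fixed rescaling. So $u$ is $p$-harmonic near $x$, by Proposition \ref{key}.

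Otherwise $a(r)\to0$ as $r\to0$. A function $c-(d_y+r)^2/2t$ with $y\ne x$ increases at a positive rate along a geodesic from $x$ to $y$. Hence it cannot touch $u$ or $-u$ from below at $x$. Corollary \ref{rado} now shows that $u$ is $p$-harmonic.
\end{proof}

\begin{prop}\label{flat}
There are $\delta_0,n_0>0$, depending only on $N$ and $p$, such that every $\delta_0$-flat pair $(x,r)$ with $r\ge n_0\e$ is regular. Consequently, there is $\delta_1>0$ such that every sequence is consistent in $\{\vartheta>1-\delta_1\}$.
\end{prop}

\begin{proof}
We first find $n_0$ such that, for each $n_1$, all sufficiently flat pairs with $n_0\le r/\e\le n_1$ are regular. If there is no such $n_0$, then for arbitrarily small $\e>0$ there are non-regular $\delta_j$-flat pairs $(x_j,1)$ with $\delta_j\to0$ and steps tending to $\e$. Let $u_j$ be the corresponding normalized functions.

For fixed $\e$, the averages $\M_{\e_j}u_j$ are equicontinuous (compare \cite[Section 3]{AL}). They subconverge to some $m$ with $\M_\e u_*\le m\le\M_\e u^*$. In the euclidean limit, with closed balls in $\S_\e$, we obtain
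$$
u_*\ge\alpha\S_\e u_*+(1-\alpha)m\qquad\text{and, for solutions,}\qquad u^*\le\alpha\S_\e u^*+(1-\alpha)m .
$$
For solutions, it follows that $(u^*-u_*)(x)\le\alpha\sup_{\overline B_\e(x)}(u^*-u_*)$. Thus $u^*-u_*$ and $\T_\e u_*-u_*$ are exponentially small in $1/\e$ on compact subsets.

Now let $\e\to0$. Bounded euclidean functions with $\T_\e u-u=O(\e^2)$ satisfy discrete Pucci inequalities, and so are asymptotically equicontinuous \cite[Theorem 1.2]{ABP}. Lower limits of functions with $\T_\e u-u\le o(\e^2)$ are viscosity supersolutions \cite{MPR}, and hence $p$-superharmonic \cite{JLM}. We reach a contradiction exactly as in ($*$).

Suppose next that the proposition fails for this $n_0$. Take $\delta_j\to0$. Among all non-regular $\delta_j$-flat pairs with $r/\e\ge n_0$, in all spaces, choose one whose ratio $r/\e$ is less than twice the infimum. Rescale it to $(x_j,1)$. By the first part, $\e_j\to0$. Every pair $(y,s)$ with $y\in B_{10}(x_j)$ and $n_0\e_j\le s\le\frac12$ is $\delta_j$-flat, and is regular by our choice. Lemma \ref{converse} and ($*$) give a contradiction.

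Finally, if $\vartheta(x)$ is close enough to $1$, then Bishop--Gromov and volume convergence show that all small pairs in $\X_j$ near $x$ are $\min\{\delta,\delta_0\}$-flat. So Lemma \ref{converse} applies.
\end{proof}

\section{Regularity and convergence of solutions}

It remains to treat points of smaller density. For $0<\Theta\le1$, consider the statement
\begin{itemize}
\item[$P(\Theta)$:] every sequence with $\lambda_j\to0$ whose limit has asymptotic volume ratio at least $\Theta$ is consistent in the whole limit space.
\end{itemize}
All densities in such a limit are at least $\Theta$. In particular $P(1)$ holds, by Proposition \ref{flat}.

\begin{lemma}\label{open}
Assume $P(\Theta)$, and let $0<\gamma<1$. There are $\delta,\theta>0$ such that, whenever
\begin{equation}\label{cond}
\e\le\delta r,\qquad \lambda r\le\delta^2,\qquad \mu(B_{r/\delta}(x))\ge(\Theta-\delta)\vol_\lambda(r/\delta),
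\end{equation}
$H(c_0)$ holds at $(x,r)$ and every solution in $B_r(x)$ satisfies
\begin{equation}\label{decay}
\osc_{B_{\theta r}(x)}u\le\theta^\gamma\osc_{B_r(x)}u .
\end{equation}
Moreover, for some $\delta>0$, every sequence is consistent in $\{\vartheta>\Theta-\delta\}$.
\end{lemma}

\begin{proof}
By Proposition \ref{pharm}(b), we can choose $\theta$ so that $p$-harmonic functions in spaces with $\lambda=0$ satisfy \eqref{decay} with an extra factor $\frac12$. Counterexamples with $\delta\to0$, rescaled to $r=1$, subconverge to a sequence covered by $P(\Theta)$. This is a contradiction, as in ($*$).

For the last assertion take $\gamma=1-\frac1{4p}$. Near a point with $\vartheta>\Theta-\delta$, condition \eqref{cond} holds in $\X_j$ for $\e_j/\delta\le r\le r_0$, with $r_0$ independent of $j$. So solutions subconverge locally uniformly to some $u\in C^\gamma_{\rm loc}$. By Proposition \ref{flat}, $u$ is $p$-harmonic off the closed set $S=\{\vartheta\le1-\delta_1\}$.

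At distance $\rho$ from $S$ we have $|\nabla u|\le C\rho^{\gamma-1}$, so $|\nabla u|^p\le C\rho^{-1/4}$. By (R6), $|\nabla u|^p$ is locally integrable. Also, cutoffs $\psi_\rho$ of the $\rho$-neighbourhood of $S$ satisfy locally
$$
\int(1+|\nabla u|^{p-1})|\nabla\psi_\rho|\,d\mu\le C\rho^{1/4}\longrightarrow0 .
$$
Hence $u\in W^{1,p}_{\rm loc}$ and $u$ is a weak solution across $S$. Lemma \ref{dirichlet} completes the proof.
\end{proof}

\begin{prop}\label{closed}
Let $0<\Theta<1$. If $P(\Theta')$ holds for all $\Theta'>\Theta$, then $P(\Theta)$ holds.
\end{prop}

\begin{proof}
\emph{Step 1: the exceptional set and a barrier.} Consider a sequence as in $P(\Theta)$. By Lemma \ref{open}, it is consistent off the closed set $\Sigma=\{\vartheta=\Theta\}$. Assume $\Sigma\ne\emptyset$. By (R1), $\X$ is then a cone and $\Sigma$ is its set of vertices. Splitting off a maximal euclidean factor, we have
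$$
\X=\R^{N-m}\times C(Z),\qquad \Sigma=\R^{N-m}\times\{o\},\qquad \operatorname{diam}Z<\pi .
$$
Here $m\ge2$, because $\Theta<1$ and $\X$ has no boundary. Geodesics between points outside $\Sigma$ avoid $\Sigma$, so removing $\Sigma$ does not disconnect any ball.

Take any point of $\Sigma$ as origin. Let $x'$ be the euclidean coordinate and $\rho=\dist(\cdot,\Sigma)$. Fix $0<a<1$ with $(p-1)(1-a)<1$, and put
$$
\chi=\rho^a-|x'|^2,\qquad W=\{0<\rho<\rho_0,\ |x'|<\tfrac14\},\qquad T=\{\rho=\rho_0,\ |x'|\le\tfrac14\}.
$$
If $\rho_0$ is small, $\chi\le1$ on $T$ and $\chi\le0$ on the rest of $\partial W$. In the euclidean model $\R^{N-m}\times\R^m$, for $|\xi|\le1$, we also have in $W$
$$
\Delta\chi+kD^2\chi(\xi,\xi)\ge a\rho^{a-2}\big(m-1-(p-1)(1-a)\big)-2(N+k)\ge1 .
$$

This computation transfers to $\X$. Indeed, for $y\in\X$ the scalar products of the gradients of $x'$, $\rho$ and $d_y$ are the same functions of $(x',\rho,d_y)$ as in the model. Moreover $\Delta x'=0$, $\Delta\rho=(m-1)/\rho$ and $\Delta d_y\le(N-1)/d_y$. Apply the chain rule to $\diver((|\nabla f|^2+\tau)^{k/2}\nabla f)$ and let $\tau\to0$. We obtain:
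\begin{itemize}
\item[($**$)] $P+\kappa\chi$ is $p$-subharmonic in $W$ if $\kappa>0$, $y\notin\overline W$, and $P$ is a smooth non-increasing function of $d_y$ whose model Hessian on $W$ has norm at most $\kappa/(N+k)$.
\end{itemize}

\emph{Step 2: $H(c)$ holds uniformly.} Let $q_j(x,r)$ be the best constant in $H$ at $(x,r)$ in $\X_j$. We claim that it is bounded away from zero for $x$ in a bounded set and $\e_j\le r\le1$.

Suppose instead that $q_j:=q_j(y_j,r_j)\to0$. If some $(y,r)$ with $d(y,y_j)\le5r_j$ and $\e_j\le r\le r_j/2$ has a smaller constant, replace $(y_j,r_j)$ by it. This process stops after finitely many steps, and moves the centre by at most $10$. So we may assume that $H(q_j)$ holds at all those pairs. By \eqref{trivial}, $q_j>0$ and $\e_j/r_j\to0$.

Rescale so that $r_j=1$, with base points $y_j$. By Bishop--Gromov, this gives another sequence as in $P(\Theta)$, and Step 1 applies to its limit. There are supersolutions $0\le u_j\le1$ in $B_4(y_j)$, equal to $1$ on $B_1(y_j)$, such that $m_j(s)=\inf_{B_s(y_j)}u_j$ satisfies $m_j(2)\le2q_j$.

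The lower limit $u_*$ is $p$-superharmonic, hence positive, in the connected set $B_4\setminus\Sigma$. If $\Sigma=\emptyset$, this already contradicts $q_j\to0$. Otherwise, comparison with the barriers ($**$), with $P=0$, gives $u_*\ge c\rho^a$ in $B_3$.

Fix a small $\theta>0$. Each point of $B_{5/2}$ is at distance $3\theta/2$ from the centre of a ball of radius $\theta$ on which $\rho\ge\theta/2$. For large $j$ we have $u_j\ge c'\theta^a$ on the corresponding balls of $\X_j$. Apply $H(q_j)$ on these balls to $u_j-m_j(s+6\theta)$. For $2\le s\le5/2$ we get
$$
m_j(s)\ge m_j(s+6\theta)+q_j(c'\theta^a-2q_j).
$$
Adding about $1/(12\theta)$ such inequalities gives $2q_j\ge c''\theta^{a-1}q_j$ for large $j$, with $c''$ independent of $\theta$. Since $a<1$, this is false for small $\theta$. The claim is proved.

\emph{Step 3: removal of $\Sigma$.} Return to the original sequence, and let $u_j$ be solutions in an open set. Along a subsequence they converge off $\Sigma$ to a $p$-harmonic function. We check that $u=u_*$ satisfies the hypothesis of Corollary \ref{rado}. Suppose that $P=c-(d_y+r)^2/2t$, with $y\notin\Sigma$, touches $u$ from below at a point of $\Sigma$. Take this point as the origin, and assume $u(0)=0$.

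Using the dilations of the cone, put $u_\theta(z)=u(\theta z)/\theta$ and $P_\theta(z)=P(\theta z)/\theta$. As $\theta\to0$, $P_\theta$ converges locally uniformly to a positive multiple $\beta$ of the Busemann function of the ray through $y$. Thus $|\nabla\beta|$ is a positive constant and $\Delta\beta\ge0$.

The function $\beta$ is not harmonic in $\X\setminus\Sigma$. If it were, it would be harmonic in $\X$, because it is Lipschitz and $m\ge2$. Then $\X$ would split along the ray, and we would have $y\in\Sigma$.

Choose a connected open set $D\Subset\X\setminus\Sigma$ which contains $T$ and in which $\beta$ is not harmonic. Let $h$ be $p$-harmonic in $D$ with $h-\beta\in W_0^{1,p}(D)$. Then $h\ge\beta$ and $h\not\equiv\beta$. The difference $h-\beta$ is a weak supersolution of a linear divergence form equation whose ellipticity is comparable to $(|\nabla h|+|\nabla\beta|)^k$. By Proposition \ref{pharm}(b), this equation is locally uniformly elliptic. The weak Harnack inequality therefore gives $h\ge\beta+2\kappa$ on $T$, for some $\kappa>0$.

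Since $u_\theta\ge P_\theta\ge\beta-o(1)$ on $D$, comparison gives $u_\theta\ge h-o(1)$. So for small $\theta$ we have $u_\theta\ge P_\theta+\kappa\chi$ on $\partial W$. The model Hessian of $P_\theta$ is $O(\theta)$, and by ($**$) the same inequality holds in $W$. Fix such a $\theta$.

It follows that, for small $s$, we have $u\ge-Cs$ on $B_{7s}(0)$, and $u\ge cs^a$ on a ball of radius $s$ whose centre is at distance $3s/2$ from $0$. Apply Step 2 to $u_j+2Cs$ on that ball. In the limit, $2Cs=u(0)+2Cs\ge c's^a$, which is impossible for small $s$.

Hence $u_*$ is $p$-superharmonic. In the same way $u^*$ is $p$-subharmonic. They agree almost everywhere, so they are one and the same $p$-harmonic function, and the convergence is locally uniform. Step 2 and Lemma \ref{dirichlet} give consistency.
\end{proof}

\begin{theorem}\label{C}
Every sequence is consistent in the whole limit space.
\end{theorem}

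\begin{proof}
The set of $\Theta\in(0,1]$ for which $P(\Theta)$ holds is an interval containing $1$. It is relatively open by Lemma \ref{open}, and relatively closed by Proposition \ref{closed}. So it is all of $(0,1]$. Since $\vartheta>0$ everywhere, Lemma \ref{open} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Bishop--Gromov, balls of radius at most $1$ centred in $B_{10}(x_0)$ have volume ratio at least some $\Theta(N,v_0)>0$. As $P(\Theta)$ holds, Lemma \ref{open} applies for $\e/\delta\le r\le\delta^2$. Iterating \eqref{decay} gives the H\"older estimate. With \eqref{trivial} and chains of balls, we also get $H(c)$ for all $\e\le r\le1$.

Now let $u\ge0$ and $m=\inf_{B_R(x_0)}u$. Iterating $H(c)$ gives an exponent $Q>0$ such that
\begin{equation}\label{poly}
\inf_{B_s(y)}u\le C(R/s)^Qm\qquad\text{for }y\in B_{2R}(x_0),\ \e\le s\le R .
\end{equation}
Put $r(y)=R-d(y,x_0)/2$. Choose $y\in B_{2R}(x_0)$ at which $r(y)^Qu(y)$ is at least half its supremum, and write $r=r(y)$. Then $u\le2^{Q+1}u(y)$ on $B_r(y)$.

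If $r/\e$ is large, the H\"older estimate gives $u\ge u(y)/2$ on a ball $B_{cr}(y)$ with $cr\ge\e$. If $r/\e$ is bounded, we use instead that $u\ge\frac\alpha2u(y)$ on $B_\e(y)$. In both cases \eqref{poly} yields $r^Qu(y)\le CR^Qm$. Harnack's inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Theorem \ref{C} with $\X_j=\X$. Every sequence $u_{\e_j}$ has a subsequence which converges locally uniformly in $\Omega$ to a $p$-harmonic function $u$. As shown above, $H(c)$ holds near $\overline\Omega$, so \eqref{bdry} applies. Therefore $u$ attains the boundary values $f$ continuously, and the convergence is uniform on $\overline\Omega$. The comparison principle determines $u$ uniquely, and so the whole family converges.
\end{proof}

\end{document}
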